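\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\dt}{\mathbin{\dot\otimes}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the martingale inequalities\\
in the operator space $\Lambda_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}

Burkholder's inequalities say that a martingale and its square function have
equivalent norms in $L_p$ for $1<p<\infty$. There are two quite different
versions of this for martingales with operator coefficients. The one due to
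Pisier and Xu \cite{PX} takes place in non-commutative $L_p$-spaces and involves
a row and a column square function. The other, due to Pisier \cite{P}, takes
place in an operator space $\Lambda_p$ that is isometric to $L_p$ and is defined
for even integers $p$. It involves the single square function
$S=\sum d_n\otimes\bar d_n$. The main result of \cite{P}, Theorem 4.1 there,
is the equivalence
\[
\big\|\EE\,(f\otimes\bar f)^{\otimes p/2}\big\|^{1/p}\ \simeq\
\big\|\EE\,S^{\otimes p/2}\big\|^{1/p}
\]
for $B(H)$-valued martingales $f=\sum d_n$, when $p$ is a power of $2$.

The proof in \cite{P} redoes martingale theory for tensors. It needs a H\"older
inequality, a dual Doob inequality, and three inductions on the exponent: one
for the upper bound, one for an auxiliary family of estimates (Lemma 4.5
there), and one for the lower bound. A combinatorial argument in
\cite[\S13]{P} extends the upper bound to all even $p$. We know of no other
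proof of the two-sided inequality.

The purpose of this note is to show that none of these tools is needed, because
the operator valued inequality follows from the classical one by a few lines of
linear algebra. Let $X$ and $Y$ be the two expectations displayed above, and
suppose $\dim H<\infty$. The norm of $X$ is computed by testing it against the
matrices $(X^*X)^kX^*$. These are averages of tensor powers of elements of the
form $\sum a_l\otimes\bar a_l$. When $X$ and $Y$ are tested against one such
tensor power, one obtains exactly the two sides of Burkholder's inequality for
a martingale with values in a Hilbert space. The argument is the same for both
directions and for all even $p$, and there is no loss in the constants.

The contents are as follows. In \S\ref{sec1} we recall the definitions. In
\S\ref{sec2} we turn the preceding observation into a transference principle,
and in \S\ref{sec3} we deduce the martingale inequalities. We include the
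short proof of the Hilbert space case, so that the only result quoted in the
proof of the main theorem is Doob's maximal inequality.

The last two sections are by-products. In \S\ref{sec4} we show that $\Lambda_p$
is homogeneous, that is, every bounded operator on $L_p$ is completely bounded
on $\Lambda_p$ with the same norm. In \S\ref{sec5} we transfer the Pisier--Xu
inequalities to the non-commutative spaces $\Lambda_p(\tau)$ for all even $p$.
This answers the question in \cite[Remark 12.6]{P}. (Our references to \cite{P}
follow the numbering of the arXiv version.)

The ingredients have precedents. For $p=2$ the transference principle is the
monotonicity lemma \cite[Lemma 2.3]{P}, which comes from the theory of the
operator Hilbert space $OH$ \cite{POH}. The closest earlier argument that we
know is Szarek's, reported in \cite{PQ}. He bounds the norm of
$T=\sum u_i\otimes\bar u_i$ from below by expanding $(T^*T)^k$ and observing
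that each term contributes positively. Lemma \ref{norming} is a form of the
power method, and the identity $\tr\,(a\otimes\bar a)^{\otimes m}=|\tr a|^{2m}$
is familiar from the theory of unitary designs \cite{GAE}. Lemma \ref{hilbert}
and its proof are classical; the summation by parts in it is Garsia's \cite{G}.

\section{Background on $\pmb{\Lambda_p}$}\label{sec1}

Throughout, $p=2m$ is an even integer, $H$ is a Hilbert space, $B=B(H)$ and
$\ovl B=B(\ovl H)$. For matrices, $\bar b$ is the entrywise conjugate of $b$.
Tensor products of spaces of operators are algebraic and carry the operator
norm on the Hilbertian tensor product. This norm is unchanged when the factors
are permuted. We write $\tr$ for the usual trace, $\|\cdot\|_1$ for the trace
norm of a matrix, and $|\cdot|$ for the Euclidean norm of $\ell_2^r$.

Let $\mu$ be a $\sigma$-finite measure. An element of $B\otimes L_p(\mu)$ is a
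function with values in a finite dimensional subspace of $B$. As in \cite{P},
$\dt$ denotes the pointwise tensor product of such functions. The norm of $f$
in $B\otimes_{\min}\Lambda_p(\mu)$ is, by definition,
\begin{equation}\label{defp}
\|f\|_{(p)}=\Big\|\int (f\dt\bar f)^{\dot\otimes m}\,d\mu\Big\|^{1/p}.
\end{equation}
We use nothing about $\Lambda_p$ except this formula.

For a finite sum $s=\sum_i f_i\dt\bar f_i$ with $f_i\in B\otimes L_p(\mu)$ we
write
\begin{equation}\label{defm}
\|s\|_{(m)}=\Big\|\int s^{\dot\otimes m}\,d\mu\Big\|^{1/m}.
\end{equation}
This is the norm of $s$ in $B\otimes_{\min}\ovl B\otimes_{\min}\Lambda_m$
whenever the space $\Lambda_m$ is defined. For even $m$ this follows from
\eqref{defp}, since $\bar s$ is obtained from $s$ by exchanging the two
factors. For $m=1$ see Remark \ref{mone}. For odd $m\ge3$ we take \eqref{defm}
as a definition. Note that $\|f\dt\bar f\|_{(m)}=\|f\|_{(p)}^2$.

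\section{Preliminary results}\label{sec2}

\begin{lem}\label{norming}
Let $\cl C$ be a set of square matrices of a fixed size that is stable under
products, adjoints and multiplication by positive scalars. Then for any
$X\in\cl C$
\[
\|X\|=\sup\{\,|\tr(XW)|\ :\ W\in\cl C,\ \|W\|_1\le1\,\}.
\]
\end{lem}

\begin{proof}
The supremum is at most $\|X\|$. Conversely, assume $X\ne0$ and let
$(\lambda_i)$ be its singular values. Then $W_k=(X^*X)^kX^*$ is in $\cl C$, and
\[
\frac{\tr(XW_k)}{\|W_k\|_1}
=\frac{\sum\lambda_i^{2k+2}}{\sum\lambda_i^{2k+1}}
\longrightarrow\max\lambda_i=\|X\|\qquad(k\to\infty).\qedhere
\]
\end{proof}

The next statement is the transference principle.

\begin{pro}\label{transfer}
Let $(f_i)$ and $(g_j)$ be finite families in $B\otimes L_p(\mu)$ and
$B\otimes L_p(\nu)$ respectively, and let $c\ge0$. Assume that for every $r$
and every bounded linear map $T\colon B\to\ell_2^r$
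\begin{equation}\label{hyp}
\int\Big(\sum\nolimits_i|Tf_i|^2\Big)^m d\mu\le
c^m\int\Big(\sum\nolimits_j|Tg_j|^2\Big)^m d\nu.
\end{equation}
Then $s=\sum f_i\dt\bar f_i$ and $t=\sum g_j\dt\bar g_j$ satisfy
$\|s\|_{(m)}\le c\,\|t\|_{(m)}$.
\end{pro}

\begin{proof}
Let $X=\int s^{\dot\otimes m}d\mu$ and $Y=\int t^{\dot\otimes m}d\nu$. We must
show that $\|X\|\le c^m\|Y\|$.

We may assume $\dim H<\infty$. Indeed, let $P$ be a finite rank orthogonal
projection on $H$. Replacing $f_i,g_j$ by $Pf_iP,Pg_jP$ preserves the
hypothesis, and it replaces $X,Y$ by their compressions by
$(P\otimes\ovl P)^{\otimes m}$. These projections increase strongly to the
identity, so the norms of the compressions tend to $\|X\|$ and $\|Y\|$.

Let $C_+$ be the set of finite sums $u=\sum_{l=1}^r a_l\otimes\bar a_l$ with
$a_l\in B$. Let $\cl C$ be the closed convex cone generated by
$\{u^{\otimes m}:u\in C_+\}$. Since
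\[
(a\otimes\bar a)(b\otimes\bar b)=ab\otimes\ovl{ab}
\qquad\text{and}\qquad
(a\otimes\bar a)^*=a^*\otimes\ovl{a^*},
\]
the set $C_+$ is stable under products and adjoints, and hence so is $\cl C$.
Moreover $X\in\cl C$, because $s$ takes its values in $C_+$.

Given $u\in C_+$ as above, define $T\colon B\to\ell_2^r$ by
$Tb=(\tr(ba_l))_{l\le r}$. Then $\tr((b\otimes\bar b)u)=|Tb|^2$. The trace is
multiplicative on tensor products, so
\[
\tr(Xu^{\otimes m})=\int\big(\tr(su)\big)^m d\mu
=\int\Big(\sum\nolimits_i|Tf_i|^2\Big)^m d\mu,
\]
and similarly for $Y$. Thus \eqref{hyp} gives
\[
0\le\tr(XW)\le c^m\tr(YW)
\]
for $W=u^{\otimes m}$, and hence for every $W\in\cl C$. The right hand side is
at most $c^m\|Y\|\,\|W\|_1$, so Lemma \ref{norming} yields $\|X\|\le c^m\|Y\|$.
\end{proof}

\begin{rem}\label{mone}
This remark serves only to match our notation with that of \cite{P} when
$p=2$. There $\Lambda_1$ is $L_1$ with its maximal operator space structure,
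so the norm of $s$ is the supremum of $\|Z\|$, where $Z=\int s\dt\psi\,d\mu$ and
$\psi$ runs over the unit ball of $B(K)\otimes L_\infty(\mu)$, for all Hilbert
spaces $K$. We check that this equals $\|X\|$, where $X=\int s\,d\mu$. The
choice $\psi=1$ gives $Z=X$. For general $\psi$ we may assume by compression
that $H$ and $K$ are finite dimensional. Then $\tr\,(Z^*Z)^k$ is the integral of
\[
\tr\big(s(\omega_1)^*s(\omega_2)\cdots s(\omega_{2k-1})^*s(\omega_{2k})\big)\,
\tr\big(\psi(\omega_1)^*\psi(\omega_2)\cdots
\psi(\omega_{2k-1})^*\psi(\omega_{2k})\big).
\]
The first factor is the trace of an element of $C_+$, so it is non-negative.
The second has modulus at most $\dim K$. Hence
$\tr\,(Z^*Z)^k\le(\dim K)\tr\,(X^*X)^k$. Taking $2k$-th roots and letting
$k\to\infty$ gives $\|Z\|\le\|X\|$.
\end{rem}

\section{Martingale inequalities in $\pmb{\Lambda_p}$}\label{sec3}

Let $(\cl A_n)_{n\ge0}$ be a filtration on a probability space, with
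conditional expectations $\EE_n$. Let $f\in B\otimes L_p$ be a test function,
meaning that $f$ is $\cl A_N$-measurable for some $N$. Put $d_0=\EE_0f$,
$d_n=\EE_nf-\EE_{n-1}f$ for $n\ge1$, and
\[
S(f)=\sum\nolimits_0^N d_n\dt\bar d_n.
\]
The following theorem contains \cite[Theorem 4.1]{P}, which is the case $p=2^k$.

\begin{thm}\label{main}
For every even integer $p\ge2$ and every test function $f\in B\otimes L_p$,
\begin{equation}\label{burk}
(8p)^{-1/2}\,\|S(f)\|_{(p/2)}^{1/2}\le\|f\|_{(p)}
\le 2p\,\|S(f)\|_{(p/2)}^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
For any bounded linear $T\colon B\to\ell_2^r$, the $\ell_2^r$-valued function
$Tf$ has martingale differences $Td_n$. The classical inequality, proved in
Lemma \ref{hilbert} below, gives
\[
(8p)^{-m}\,\EE\Big(\sum|Td_n|^2\Big)^m\le\EE|Tf|^p
\le(4p^2)^m\,\EE\Big(\sum|Td_n|^2\Big)^m.
\]
Now apply Proposition \ref{transfer} to the families $(f)$ and $(d_n)$, once in
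each order.
\end{proof}

\begin{lem}\label{hilbert}
Let $h\in L_p(\ell_2^r)$ be $\cl A_N$-measurable, with martingale differences
$\delta_0,\dots,\delta_N$, and let $Q=\sum|\delta_n|^2$. Then
\[
(8p)^{-1}\|Q\|_m\le\|h\|_p^2\le4p^2\|Q\|_m.
\]
\end{lem}

\begin{proof}
Let $h_n=\EE_nh$, $h_{-1}=0$ and $M=\max|h_n|$. Doob's inequality states that
$\|M\|_p\le p'\|h\|_p$, where $p'=p/(p-1)$. Note that $p'\le2$ and
$(p')^{p-2}\le e$.

The second derivative of $\theta\mapsto|x+\theta y|^p$ is at most
$p(p-1)|x+\theta y|^{p-2}|y|^2$. By Taylor's formula,
\[
|h_n|^p-|h_{n-1}|^p\le
p|h_{n-1}|^{p-2}\,\mathrm{Re}\langle h_{n-1},\delta_n\rangle
+\tfrac12p^2M^{p-2}|\delta_n|^2.
\]
The first term on the right has mean zero. Summing over $n$ and using H\"older's
inequality, we get
\[
\|h\|_p^p\le\tfrac12p^2\,\EE(M^{p-2}Q)\le\tfrac e2p^2\,\|h\|_p^{p-2}\|Q\|_m,
\]
which implies the upper bound.

For the lower bound let $Q_n=\sum_{j\le n}|\delta_j|^2$, $w_0=Q_0^{m-1}$ and
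$w_j=Q_j^{m-1}-Q_{j-1}^{m-1}$ for $j\ge1$. By convexity of $x\mapsto x^m$,
\[
Q^m\le m\sum\nolimits_nQ_n^{m-1}|\delta_n|^2
=m\sum\nolimits_jw_j\sum\nolimits_{n\ge j}|\delta_n|^2.
\]
Each $w_j$ is non-negative and $\cl A_j$-measurable. By orthogonality,
\[
\EE_j\sum\nolimits_{n\ge j}|\delta_n|^2=\EE_j|h-h_{j-1}|^2\le4\,\EE_j(M^2).
\]
Since $\sum w_j=Q^{m-1}$, it follows that
\[
\|Q\|_m^m\le4m\,\EE(Q^{m-1}M^2)\le4m\|Q\|_m^{m-1}\|M\|_p^2
\le8p\,\|Q\|_m^{m-1}\|h\|_p^2.\qedhere
\]
\end{proof}

\begin{rem}
Any constants valid in Lemma \ref{hilbert} pass to \eqref{burk}. Burkholder
\cite{Bu} proved that $\|h\|_p\le(p-1)\|Q\|_m^{1/2}$ for Hilbert space valued
martingales and $p\ge2$, and that $p-1$ is optimal already for scalar ones.
Hence the best constant on the right hand side of \eqref{burk} is exactly $p-1$.
\end{rem}

\section{Bounded maps and the Hilbert transform}\label{sec4}

\begin{cor}
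Let $E\subset L_p(\mu)$ be a subspace and let $v\colon E\to L_p(\nu)$ be a
bounded linear map. Then for any $f\in B\otimes E$
\[
\|(id\otimes v)f\|_{(p)}\le\|v\|\,\|f\|_{(p)}.
\]
In other words, $\|v\|_{cb}=\|v\|$ for the structures induced by
$\Lambda_p(\mu)$ and $\Lambda_p(\nu)$.
\end{cor}

\begin{proof}
We check \eqref{hyp} by the classical argument of Marcinkiewicz and Zygmund
\cite{MZ}. If $Tf=(h_1,\dots,h_r)$, then $h_l\in E$ and
$T((id\otimes v)f)=(vh_1,\dots,vh_r)$. Let $\gamma_1,\dots,\gamma_r$ be
independent standard complex Gaussian variables. Averaging the inequality
$\|\sum\gamma_lvh_l\|_p^p\le\|v\|^p\|\sum\gamma_lh_l\|_p^p$ and dividing by
$\EE|\gamma_1|^p$, we find
\[
\int\Big(\sum|vh_l|^2\Big)^md\nu\le\|v\|^p\int\Big(\sum|h_l|^2\Big)^md\mu.
\]
Proposition \ref{transfer} now applies with $c=\|v\|^2$.
\end{proof}

In particular, the Hilbert transform is completely bounded on
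$\Lambda_p(\mathbb T)$ for every even $p$, with the same norm as on
$L_p(\mathbb T)$. Its complete boundedness for $p=2^k$ is
\cite[Theorem 6.1]{P}.

\section{Non-commutative martingale inequalities}\label{sec5}

Let $\cl M$ be a von Neumann algebra with a normal semi-finite faithful trace
$\tau$. Let $(\cl M_n)_{n\ge0}$ be an increasing sequence of von Neumann
subalgebras admitting trace preserving conditional expectations. We will use
the following result of Pisier and Xu (\cite[Theorem 2.1]{PX}; see
\cite[\S5]{R} for semi-finite traces). There are constants $\alpha_p,\beta_p$,
depending only on $p$, such that every finite martingale $h=\sum\delta_n$ in
$L_p(\tau)$ satisfies
\begin{equation}\label{px}
\alpha_p^{-1}\|h\|_p\le
\max\Big\{\Big\|\sum\delta_n^*\delta_n\Big\|_m,
\Big\|\sum\delta_n\delta_n^*\Big\|_m\Big\}^{1/2}\le\beta_p\|h\|_p.
\end{equation}

We recall the notation of \cite[\S8]{P}. For $f=\sum b_i\otimes x_i$ and
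$f'=\sum b'_j\otimes x'_j$ in $B\otimes L_p(\tau)$, put
$f^*=\sum\bar b_i\otimes x_i^*$ and
$f\dt f'=\sum b_i\otimes b'_j\otimes x_ix'_j$. Let $\hat\tau=id\otimes\tau$. The
norm of $B\otimes_{\min}\Lambda_p(\tau)$ is
$\|f\|_{(p)}=\|\Gamma(f)\|^{1/p}$, where
\begin{equation}\label{gamma}
\begin{aligned}
\Gamma(f)&=\hat\tau\big((f^*\dt f)^{\dot\otimes m}\big)\\
&=\sum\tau(x_{i_1}^*x_{i_2}\cdots x_{i_{p-1}}^*x_{i_p})\,
\bar b_{i_1}\otimes b_{i_2}\otimes\cdots\otimes\bar b_{i_{p-1}}\otimes b_{i_p}.
\end{aligned}
\end{equation}
For a finite martingale $f=\sum_0^Nd_n$ let $S_c=\sum d_n^*\dt d_n$ and
$S_r=\sum d_n\dt d_n^*$. As in \eqref{defm}, we set
$\|S\|_{(m)}=\|\hat\tau(S^{\dot\otimes m})\|^{1/m}$ for $S=S_c$ or $S_r$.

\begin{thm}
For every even integer $p\ge2$ and every finite martingale $f$ in
$B\otimes L_p(\tau)$,
\[
\alpha_p^{-1}\|f\|_{(p)}\le
\max\big\{\|S_c\|_{(p/2)},\|S_r\|_{(p/2)}\big\}^{1/2}\le\beta_p\|f\|_{(p)}.
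\]
\end{thm}

The first inequality, with another constant, follows from
\cite[Theorem 13.1]{P}. The second was proved in \cite[Corollary 12.5]{P} for
$p=4$ and left open there for $p>4$.

\begin{proof}
By compression we may again assume $\dim H<\infty$. Let $(e_{ij})$ be the matrix
units of $M_{N+1}$, indexed from $0$, and consider
\[
f_c=\sum d_n\otimes e_{n0},\qquad f_r=\sum d_n\otimes e_{0n}
\]
as elements of $B\otimes L_p(\tau\otimes\tr)$. We have
$f_c^*\dt f_c=S_c\otimes e_{00}$ and $f_r\dt f_r^*=S_r\otimes e_{00}$. Hence
$\|\Gamma(f_c)\|=\|S_c\|_{(m)}^m$ and, after a cyclic permutation of the factors,
$\|\Gamma(f_r)\|=\|S_r\|_{(m)}^m$.

Let $\cl C$ be the set of all matrices $\Gamma(g)$, where
$g=\sum c_j\otimes y_j\in B\otimes L_p(\cl N,\varphi)$ and $(\cl N,\varphi)$ is
any von Neumann algebra with a normal semi-finite faithful trace. From
\eqref{gamma} we read off
\begin{gather*}
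\Gamma(f)\Gamma(g)=\Gamma\Big(\sum b_ic_j\otimes(x_i\otimes y_j)\Big),\qquad
\Gamma(g)^*=\Gamma\Big(\sum c_j^*\otimes\bar y_j\Big),\\
\tr\Gamma(g)=\Big\|\sum\tr(c_j)\,y_j\Big\|_p^p.
\end{gather*}
Here $\bar y_j$ belongs to the $L_p$-space of the conjugate algebra
$\ovl{\cl N}$, whose trace is $\bar y\mapsto\ovl{\varphi(y)}$. The first two
identities show that Lemma \ref{norming} applies to $\cl C$.

Fix $W=\Gamma(g)$ and let $h=\sum\tr(b_ic_j)\,x_i\otimes y_j$. This is a finite
martingale in $L_p(\tau\otimes\varphi)$ for the filtration
$(\cl M_n\ovl\otimes\cl N)$, and its differences $\delta_n$ are obtained from
the $d_n$ as $h$ is from $f$. Applying the first and third identities to $f$,
$f_c$ and $f_r$, we get $\tr(\Gamma(f)W)=\|h\|_p^p$ and
\begin{align*}
\tr(\Gamma(f_c)W)&=\Big\|\sum\delta_n\otimes e_{n0}\Big\|_p^p
=\Big\|\sum\delta_n^*\delta_n\Big\|_m^m,\\
\tr(\Gamma(f_r)W)&=\Big\|\sum\delta_n\otimes e_{0n}\Big\|_p^p
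=\Big\|\sum\delta_n\delta_n^*\Big\|_m^m.
\end{align*}
Substitute these in \eqref{px} and take the supremum over all $W\in\cl C$ with
$\|W\|_1\le1$. Since $\Gamma(f)$, $\Gamma(f_c)$ and $\Gamma(f_r)$ all lie in
$\cl C$, Lemma \ref{norming} gives the result.
\end{proof}

\end{document}
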